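\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Neumann Problems and Free Boundary MOTS]{Neumann Problems and the Splitting Theorem for Free Boundary Marginally Outer Trapped Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local splitting theorem of Alaee, Lesourd, and Yau for weakly outermost, area minimizing, free boundary marginally outer trapped surfaces (MOTS). The only linear equation we solve is the Neumann problem for the Laplacian. The proof uses no eigenvalue problem, no symmetrized or adjoint stability operator, and no variation of the inner null mean curvature. We also show by example that two boundary inequalities, on which the original proof relies but which its statement does not list, cannot be omitted.
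\end{abstract}

\maketitle

\section{Introduction}
An area minimizing surface that attains the bound imposed by the ambient scalar curvature typically has a product neighborhood. This was proved for tori by Cai and Galloway \cite{CG}, for spheres by Bray, Brendle, and Neves \cite{BBN}, and for free boundary surfaces by Ambrozio \cite{A}. General relativity leads to the same question for \textit{marginally outer trapped surfaces} (MOTS).

An \textit{initial data set} $(M^3,g,k)$ is a Riemannian manifold with a symmetric two-tensor $k$. Its energy and momentum densities are given by
\begin{equation}\label{constraint}
2\mu=R_M+(\tr_gk)^2-|k|^2,\qquad J=\Div_g\big(k-(\tr_gk)g\big).
\end{equation}
A two-sided surface $\Sigma\subset M$ with mean curvature $H$ has null mean curvatures $\theta_\pm=\tr_\Sigma k\pm H$, and it is a MOTS if $\theta_+=0$.

Building on \cite{GS,G}, Galloway and Mendes \cite{GM} proved a splitting theorem for spherical MOTS when $\mu-|J|$ has a positive lower bound. The free boundary version is due to Alaee, Lesourd, and Yau \cite[Theorem 6.2]{ALY}. Their proof constructs the principal eigenfunction of a non-self-adjoint Robin problem by the Krein--Rutman theorem, compares it with a symmetrized problem, and uses the adjoint problem to produce a foliation. It ends with a variation of $\theta_-$. In related theorems, Mendes \cite{M} avoids the Krein--Rutman theorem by assuming stability separately, and still uses the symmetrized and adjoint problems. The later papers \cite{dAM,FN} rely on his lemmas.

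In this paper we remove all of these tools from the proof. The contents are as follows.

\medskip
\noindent\textbf{1. Infinitesimal rigidity from two Neumann problems.} In Proposition \ref{prop} we pass directly from the weakly outermost condition to the area inequality and its equality case. The first Neumann problem makes the curvature and divergence terms in the variation of $\theta_+$ add up to a constant. This is Hawking's device from his theorem on black hole topology \cite{H}. The second spreads the remaining quadratic term over the surface, and thereby settles the borderline case. I have not found this second step in the literature. We work in a collar where the free boundary condition is exactly $\partial_\nu u=0$, so no Robin problem has to be solved.

\medskip
\noindent\textbf{2. The local splitting theorem.} Theorem \ref{thm} is the theorem of \cite{ALY}, with minimization required only on the outer side. We keep the foliation by surfaces of constant $\theta_+$ from \cite{G}, and the differential inequality along it and the minimality of its leaves from \cite{GM,A,ALY}. That the linearized problem is conjugate to the Neumann Laplacian was observed in \cite[Lemma 3.5]{M}. To finish, we integrate the Riemannian Jacobi equation of the leaves as in \cite{BBN,A}. The Hamiltonian constraint turns the result into a sum of non-negative terms, and their vanishing gives all the conclusions at once.

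\medskip
\noindent\textbf{3. The boundary hypotheses.} Let $b$ be the boundary infimum that appears in \cite[Theorem 6.2]{ALY}. The proof given there needs $H_{\partial M}\geq b$ and, in the length minimizing case, $b\geq0$. We make both explicit, and Remark \ref{rem} matches our statement with the original one. The examples in Appendix \ref{app} show that the theorem is false if either inequality is dropped. References to \cite{ALY} are to its arXiv version.

\section{Variations of free boundary surfaces}
All data are smooth. Surfaces are compact, connected, two-sided, and properly embedded, and the unit normal $N$ is said to point outward. Let $D$ be the connection of $g$, and let $\nabla$, $\Div$, $\Delta$, and $K$ refer to the induced metric of $\Sigma$. We write $A=\langle D_\cdot N,\cdot\rangle$, $H=\tr A$, $k_\Sigma=k|_{T\Sigma}$, and $P=\tr k_\Sigma$. Set
\begin{equation*}
\chi_\pm=k_\Sigma\pm A,\qquad W=\big(k(N,\cdot)|_{T\Sigma}\big)^\sharp,\qquad Q=K-\mu-J(N)-\tfrac12|\chi_+|^2 .
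\end{equation*}
Let $\bar N$ be the outward unit normal of $\partial M$, with $\Pi=\langle D_\cdot\bar N,\cdot\rangle$ and $H_{\partial M}=\tr\Pi$. Let $\nu$ and $\kappa$ be the outward conormal and the geodesic curvature of $\partial\Sigma$ in $\Sigma$. The surface is \textit{free boundary} if $\nu=\bar N$, and then $H_{\partial M}=\kappa+\Pi(N,N)$.

Formula \eqref{point} below is that of Andersson, Mars, and Simon \cite{AMS}, in the form used by Galloway and Schoen \cite{GS}. We include its derivation because the same computation gives part (b).

\begin{lemma}\label{var}
Let $\Sigma_t$ be a smooth family of free boundary surfaces with normal speed $\varphi>0$. Denote by $\delta$ the derivative along $\varphi N$, and put $Y=W-\nabla\log\varphi$.
\begin{enumerate}[(a)]
\item On each surface $\Sigma$ of the family,
\begin{align}
\varphi^{-1}\delta\theta_+&=\Div Y-|Y|^2+Q+\theta_+\tr_gk-\tfrac12\theta_+^2,\label{point}\\
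\int_\Sigma(\Div Y+Q)&\leq2\pi\chi(\Sigma)-\int_\Sigma\big(\mu+J(N)\big)-\int_{\partial\Sigma}\big(H_{\partial M}-\langle W,\nu\rangle\big).\label{int}
\end{align}
\item If all the surfaces are minimal MOTS, then on each of them
\begin{equation}\label{squares}
\int_\Sigma\Big(\mu+|W|^2+|\nabla\log\varphi|^2+\tfrac12|A|^2+\tfrac12|k_\Sigma|^2\Big)+\int_{\partial\Sigma}H_{\partial M}=2\pi\chi(\Sigma).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\delta N=-\nabla\varphi$, differentiating $\langle N,\bar N\rangle=0$ gives
\begin{equation}\label{robin}
\partial_\nu\log\varphi=\Pi(N,N)=H_{\partial M}-\kappa .
\end{equation}
Hence, by the Gauss--Bonnet theorem,
\begin{equation}\label{GB}
\int_\Sigma(K-\Delta\log\varphi)=2\pi\chi(\Sigma)-\int_{\partial\Sigma}H_{\partial M}.
\end{equation}
This and the divergence theorem give \eqref{int}. Next,
\begin{align}
\varphi^{-1}\delta H&=K-\Delta\log\varphi-|\nabla\log\varphi|^2-\tfrac12\big(R_M+|A|^2+H^2\big),\label{dH}\\
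\varphi^{-1}\delta P&=2\langle W,\nabla\log\varphi\rangle+\Div W-J(N)+Hk(N,N)-\langle A,k_\Sigma\rangle,\label{dP}\\
\tfrac12R_M&=\mu+|W|^2+\tfrac12|k_\Sigma|^2-\tfrac12P^2-Pk(N,N).\label{R}
\end{align}
The first line is the usual variation of $H$ combined with the Gauss equation, and the third is \eqref{constraint}. For the second, differentiate $P=\tr_gk-k(N,N)$ to get $\delta P=\varphi\tr_\Sigma(D_Nk)+2\langle W,\nabla\varphi\rangle$. In an orthonormal frame $e_i$ of $\Sigma$, \eqref{constraint} gives
\begin{equation*}
\tr_\Sigma(D_Nk)+J(N)=\sum_i(D_{e_i}k)(e_i,N)=\Div W+Hk(N,N)-\langle A,k_\Sigma\rangle .
\end{equation*}
Adding \eqref{dH} and \eqref{dP} and inserting \eqref{R} yields \eqref{point}. In case (b) we have $H=P=\delta H=0$, and \eqref{squares} is the integral of \eqref{dH}, by \eqref{GB} and \eqref{R}.
\end{proof}

\begin{lemma}\label{collar}
A free boundary surface $\Sigma$ has a neighborhood $\Sigma\times(-s_0,s_0)$, with $\Sigma=\{s=0\}$ and $\varphi_0:=\langle\partial_s,N\rangle>0$ on $\Sigma$, in which the graph $\Sigma[u]=\{s=u(x)\}$ is free boundary if and only if $\partial_\nu u=0$.
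\end{lemma}

\begin{proof}
Since $\bar N=\nu$ on $\partial\Sigma$, there is a vector field $V$ near $\partial\Sigma$ that equals $\bar N$ on $\partial M$ and is tangent to $\Sigma$. Extend $N|_{\partial\Sigma}$ to a tangent field $Z$ on $\partial M$, and carry $Z$ into $M$ by the flow of $-V$. Then $[Z,V]=0$ near $\partial\Sigma$. Extend $Z$ to a neighborhood of $\Sigma$, unchanged near $\partial\Sigma$, so that $\langle Z,N\rangle>0$ on $\Sigma$. Its flow defines the coordinates and preserves $V$, so $\bar N=(\nu,0)$ along $\partial\Sigma\times(-s_0,s_0)$. Thus $\bar N(s-u)=-\partial_\nu u$.
\end{proof}

Fix $0<\alpha<1$. We use the classical solvability of the Neumann problem \cite[Section 6.7]{GT}: the Laplacian is an isomorphism from
\begin{equation*}
E=\Big\{w\in C^{2,\alpha}(\Sigma):\ \partial_\nu w=0,\ \int_\Sigma w=0\Big\}
\end{equation*}
onto the functions of mean zero in $C^{0,\alpha}(\Sigma)$, and $w$ is smooth if $\Delta w$ is.

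\section{Rigidity of Free Boundary Marginally Outer Trapped Surfaces}
Let $\Sigma$ be a free boundary MOTS. Let $M_\zeta$ be its $\zeta$-neighborhood, or just the outer half of it, and let $\partial M_\zeta=M_\zeta\cap\partial M$. The competitors in the following definitions are the free boundary surfaces $S$ in the outer half that are homologous to $\Sigma$ relative to $\partial M$. We call $\Sigma$ \textit{weakly outermost} if no such $S$ has $\theta_+<0$ everywhere, and \textit{outer area minimizing} if $|S|\geq|\Sigma|$ for all such $S$. We say that $\partial\Sigma$ is \textit{locally length minimizing} if $|\partial S|\geq|\partial\Sigma|$ for those $S$ close to $\Sigma$. Given constants $a$ and $b$, put
\begin{equation*}
I(S)=a|S|+b|\partial S|.
\end{equation*}

\begin{proposition}\label{prop}
Let $\Sigma$ be a weakly outermost free boundary MOTS with $\mu+J(N)\geq a$ on $\Sigma$ and $H_{\partial M}-\langle W,\nu\rangle\geq b$ on $\partial\Sigma$. Then $I(\Sigma)\leq2\pi\chi(\Sigma)$. If equality holds, then $Q=0$ and $W=\nabla\log(\varphi_0\psi)$ for a smooth function $\psi>0$ with $\partial_\nu\psi=0$.
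\end{proposition}

\begin{proof}
If $f$ is smooth and $\partial_\nu f=0$, the graphs $\Sigma[te^f]$ are free boundary and have initial speed $\varphi_0e^f$. By \eqref{point}, the derivative of their null mean curvature at $t=0$ is $\varphi_0e^fF(f)$, where
\begin{equation*}
F(f)=\Div Y_f-|Y_f|^2+Q,\qquad Y_f=W-\nabla\log\varphi_0-\nabla f .
\end{equation*}
Since $\Sigma$ is weakly outermost, $\max_\Sigma F(f)\geq0$ for every such $f$.

Let $c$ be the mean value of $\Div Y_0+Q$. By \eqref{int},
\begin{equation}\label{c}
c|\Sigma|\leq2\pi\chi(\Sigma)-I(\Sigma).
\end{equation}
Choose $f\in E$ with $\Delta f=\Div Y_0+Q-c$, so that $Y=Y_f$ satisfies $\Div Y+Q=c$. Let $m$ be the mean value of $|Y|^2$, and choose $h\in E$ with $\Delta h=m-|Y|^2$. For $0<r\leq\frac12$ we have $r|Y|^2\leq|Y-r\nabla h|^2+r^2|\nabla h|^2$, and so
\begin{equation*}
F(f+rh)=c-rm+r|Y|^2-|Y-r\nabla h|^2\leq c-rm+r^2|\nabla h|^2 .
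\end{equation*}
Therefore
\begin{equation*}
0\leq c-rm+r^2\max_\Sigma|\nabla h|^2\qquad\text{for all }0<r\leq\tfrac12 .
\end{equation*}
Letting $r\to0$ gives $c\geq0$, and the inequality follows from \eqref{c}. In the case of equality $c=0$, and dividing by $r$ before letting $r\to0$ gives $m=0$. Thus $Y=0$ and $Q=0$, and we take $\psi=e^f$.
\end{proof}

\begin{theorem}\label{thm}
Let $\Sigma$ be a weakly outermost, outer area minimizing, free boundary MOTS in $(M,g,k)$. Suppose that, for constants $a>0$ and $b$,
\begin{equation}\label{hyp1}
\mu-|J|\geq a\ \text{ on }M_\zeta,\qquad H_{\partial M}\geq b\ \text{ on }\partial M_\zeta,
\end{equation}
and that
\begin{equation}\label{hyp2}
H_{\partial M}-\langle W,\nu\rangle\geq b
\end{equation}
along the boundary of each free boundary graph $\Sigma[u]$ of constant $\theta_+$ with $u\geq0$ small in $C^{2,\alpha}$, including $\Sigma$ itself. Assume that $I(\Sigma)=2\pi\chi(\Sigma)$ and that either
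\begin{enumerate}[(i)]
\item $b\geq0$ and $\partial\Sigma$ is locally length minimizing, or
\item $b=0$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item An outer neighborhood $U$ of $\Sigma$ is isometric to $([0,\epsilon)\times\Sigma,\,dt^2+g_\Sigma)$.
\item Each slice $\Sigma_t$ has $A=\chi_+=\chi_-=0$.
\item Each slice has constant Gauss curvature $a=\inf_{M_\zeta}\mu$.
\item On $U$ we have $J=0$, $k_{\Sigma_t}=0$, $W=0$, $Q=0$, and $R_M=2\mu=2a$.
\item $\partial\Sigma_t$ is geodesic in $\partial M$, and $\kappa=H_{\partial M}=b=\inf_{\partial M_\zeta}H_{\partial M}$ along it. In case (ii) these quantities vanish.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
In \cite[Theorem 6.2]{ALY} the constants are $a=\inf_{M_\zeta}(\mu-|J|)$ and $b=\inf_{\partial M_\zeta}(H_{\partial M}-\langle W,\nu\rangle)$. Away from $\Sigma$, the term $\langle W,\nu\rangle=k(N,\bar N)$ depends on a choice of $N$, which the statement leaves open.

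If $N$ ranges over all unit vectors tangent to $\partial M$, then \eqref{hyp1} and \eqref{hyp2} hold, since both $N$ and $-N$ are allowed. The hypothesis $\max_{\partial\Sigma}\Pi(N,N)=0$ of \cite{ALY} is then not needed.

The proof in \cite{ALY} takes $N$ normal to the leaves of constant $\theta_+$, which are the only surfaces on which we use \eqref{hyp2}. Its properties (III) and (IV) treat the two terms separately, that is, $b=\inf H_{\partial M}-\sup\langle W,\nu\rangle$. This reading is also covered. Indeed, Proposition \ref{prop} and \eqref{robin} give $\langle W,\nu\rangle=\Pi(N,N)$ on $\partial\Sigma$. So $\max_{\partial\Sigma}\Pi(N,N)=0$ implies $\sup\langle W,\nu\rangle\geq0$, and hence $H_{\partial M}\geq b$.

With a joint infimum over the leaves alone, the statement is false by Example \ref{ex1}. Finally, Step 2 of the proof in \cite{ALY} invokes $b\geq0$ in case (i), and without it the statement is false by Example \ref{ex2}.
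\end{remark}

\begin{proof}[Proof of Theorem \ref{thm}]
\emph{Step 1. The foliation.} Take $\psi$ from Proposition \ref{prop}, and regard the null mean curvature of a graph as a function on $\Sigma$. If $w>0$ and $\partial_\nu w=0$, then $\Sigma[t\psi w]$ has initial speed $\varphi_0\psi w$, for which $Y=-\nabla\log w$. Since $Q=0$, \eqref{point} becomes
\begin{equation*}
\frac{d}{dt}\Big|_{t=0}\theta_+\big(\Sigma[t\psi w]\big)=-\varphi_0\psi\,\Delta w .
\end{equation*}
Both sides are linear differential operators in $w$, so the identity extends to all $w\in E$. Near the origin, define the smooth map
\begin{equation*}
\Psi:\mathbb R\times E\times\mathbb R\to C^{0,\alpha}(\Sigma),\qquad\Psi(t,w,\theta)=\theta_+\big(\Sigma[\psi(t+w)]\big)-\theta .
\end{equation*}
At the origin $\Psi=\partial_t\Psi=0$, and the derivative in $(w,\theta)$ is $(w,\theta)\mapsto-\varphi_0\psi\Delta w-\theta$. This is an isomorphism: the equation $-\varphi_0\psi\Delta w-\theta=v$ determines $\theta$ through $\int_\Sigma(v+\theta)/(\varphi_0\psi)=0$, and then determines $w\in E$.

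The implicit function theorem gives solutions $(w(t),\theta(t))$ of $\Psi=0$ with $w(0)=w'(0)=0$ and $\theta(0)=0$. They are smooth by elliptic regularity. For small $\epsilon$, the graphs
\begin{equation*}
\Sigma_t=\Sigma[\psi(t+w(t))],\qquad 0\leq t<\epsilon,
\end{equation*}
move with positive speed $\varphi$ and foliate an outer neighborhood $U\subset M_\zeta$. Each is free boundary and has constant null mean curvature $\theta(t)$.

\medskip
\noindent\emph{Step 2. The leaves are minimal MOTS.} Since $\Sigma$ is weakly outermost, $\theta(t)\geq0$. Integrating \eqref{point} over $\Sigma_t$ and using \eqref{int}, \eqref{hyp1}, \eqref{hyp2}, and $2\pi\chi(\Sigma_t)=I(\Sigma)$, we obtain
\begin{equation*}
\theta'\int_{\Sigma_t}\varphi^{-1}-\theta\int_{\Sigma_t}\tr_gk\leq I(\Sigma)-I(\Sigma_t)=a\big(|\Sigma|-|\Sigma_t|\big)+b\big(|\partial\Sigma|-|\partial\Sigma_t|\big).
\end{equation*}
Under (i) or (ii), each term on the right is non-positive. After decreasing $\epsilon$, we have $\theta'\leq C\theta$ for a constant $C$, and so $\theta\equiv0$. Both terms on the right must then vanish, which gives
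\begin{equation*}
|\Sigma_t|=|\Sigma|,\qquad I(\Sigma_t)=2\pi\chi(\Sigma_t).
\end{equation*}
For $t>0$, all small interior variations of $\Sigma_t$ are competitors for $\Sigma$, so $\Sigma_t$ is minimal. By continuity, so is $\Sigma$.

\medskip
\noindent\emph{Step 3. The splitting.} Subtract $I(\Sigma_t)=2\pi\chi(\Sigma_t)$ from \eqref{squares}:
\begin{equation*}
\int_{\Sigma_t}\Big((\mu-a)+|W|^2+|\nabla\log\varphi|^2+\tfrac12|A|^2+\tfrac12|k_{\Sigma_t}|^2\Big)+\int_{\partial\Sigma_t}(H_{\partial M}-b)=0 .
\end{equation*}
Every term is non-negative by \eqref{hyp1}, so every term vanishes. Also $|J|\leq\mu-a=0$.

The field $\varphi N$ is tangent to $\partial M$. In the coordinates given by its flow, $g=\varphi^2dt^2+g_t$, where $\varphi$ depends only on $t$ and $\partial_tg_t=2\varphi A=0$. Reparametrizing $t$ proves (1). In the product, $R_M=2K$, $H_{\partial M}=\kappa$, and $\partial\Sigma_t$ is geodesic in $\partial M$. Since $R_M=2\mu=2a$ by \eqref{R}, statements (2)--(5) follow.
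\end{proof}

\appendix
\section{Examples for the Boundary Hypotheses}\label{app}
In both examples $M=(-\zeta,\zeta)\times\Sigma$, with $\Sigma=\{t=0\}$, and all slices $\{t\}\times\Sigma$ are free boundary minimal MOTS. The projection onto $\Sigma$ does not increase area, so $\Sigma$ is area minimizing on both sides.

The surface $\Sigma$ is also weakly outermost. At a maximum point of $t$, a competitor is tangent to a slice from the inside. This is true at a boundary point as well, because both surfaces meet $\partial M$ orthogonally. Hence the competitor has $\theta_+\geq0$ there.

\begin{example}[$H_{\partial M}\geq b$ is needed]\label{ex1}
Let $\Sigma$ be the unit hemisphere $\{x^2+y^2+z^2=1,\ z\geq0\}$, and set
\begin{equation*}
g=\varphi^2dt^2+g_\Sigma,\qquad k=dt\otimes d\varphi+d\varphi\otimes dt,\qquad\varphi^2=2+z+\frac{x}{1+z}.
\end{equation*}
The stereographic coordinate $x/(1+z)$ is harmonic, so $\Delta(\varphi^2)=-2z$, while $\partial_\nu(\varphi^2)=x-1$. On the slices $A=k_\Sigma=0$ and $W=\nabla\log\varphi$. Formulas \eqref{dH}--\eqref{R} give
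\begin{equation*}
\mu=1+z\varphi^{-2},\qquad J(N)=-z\varphi^{-2}.
\end{equation*}
The isometry $t\mapsto-t$ reverses $k$, and $J$ is independent of $t$, so $J$ has no component tangent to the slices. Thus $\mu-|J|=1$. Along the boundary of every slice,
\begin{equation*}
H_{\partial M}=\langle W,\nu\rangle=\Pi(N,N)=\frac{x-1}{2\varphi^2}.
\end{equation*}
So $H_{\partial M}-\langle W,\nu\rangle=0$ and $\max_{\partial\Sigma}\Pi(N,N)=0$. With $a=1$ and $b=0$ we have $I(\Sigma)=2\pi=2\pi\chi(\Sigma)$, and (ii) holds. Nevertheless $J\not\equiv0$ and $W\not\equiv0$ on $\Sigma$.
\end{example}

\begin{example}[$b\geq0$ is needed in case (i)]\label{ex2}
Let $\Sigma=[-1,1]\times(\mathbb R/2\pi\mathbb Z)$ with coordinates $(x,\vartheta)$, let $k=0$, and set
\begin{equation*}
g=\varphi^2dt^2+\frac{dx^2}{G}+G\,d\vartheta^2,\qquad G=4-x^2+t^6,\qquad\varphi=1-t^8x^2 .
\end{equation*}
All slices have area form $dx\wedge d\vartheta$, so they are minimal. They have $K=1$, $|A|^2=O(t^{10})$, and $\kappa=-(3+t^6)^{-1/2}$. By \eqref{dH} and \eqref{robin},
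\begin{equation*}
\mu=1+2t^8(4-3x^2)+O(t^{10}),\qquad H_{\partial M}=-\frac1{\sqrt3}+\frac{t^6}{6\sqrt3}+O(t^8).
\end{equation*}
For small $\zeta$ the infima are therefore $a=1$ and $b=-1/\sqrt3$. Since $|\Sigma|=4\pi$ and $|\partial\Sigma|=4\sqrt3\,\pi$, we have $I(\Sigma)=0=2\pi\chi(\Sigma)$. Moreover, $\Pi(N,N)=0$ on $\partial\Sigma$, and $\partial\Sigma$ is length minimizing because $G\geq3$ on $\partial M$. But $R_M=2\mu>2$ for $t\neq0$, so no outer neighborhood of $\Sigma$ is isometric to the product.
\end{example}

\end{document}
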